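\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ang}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\title{Sparse polynomial decompositions, addition chains\\ and sharp approximate counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F\in\ZZ[x]$ be divisible by $(1-x^{m_1})\cdots(1-x^{m_k})$, with degree at most $n$ and coefficients of total absolute value $s$. Keevash and Lim showed that $F$ is a sum of $O(s+n)$ polynomials $\pm x^a\prod_i(1-x^{m_ia_i})$ of degree at most $n$. We improve this to $O(s+n^\varepsilon)$ for every $\varepsilon>0$, and show that for $k\ge3$ no bound $O(s+n^{o(1)})$ is possible. For $k=3$ we determine the order of the worst case throughout the range: it is $s+\log n+s\log n/\log(s\log n)$. The proof uses a truncated logarithm to pass to a problem about addition chains. We also sharpen their estimate for the logarithm of the number of binary arrays with prescribed line sums, replacing an error of $o(n^{1.51})$ by an explicit term of order $n\log n$ and an error of $O(n)$.
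\end{abstract}

\section{Introduction}

How many arrays of zeroes and ones have given sums along all lines in several fixed directions? For the rows and columns of a rectangle there are general entropy estimates \cite{Bar10} and, in the dense case, asymptotic formulae \cite{CGM,BH13}. With more directions it is already difficult to repair an array whose line sums are nearly right. Keevash and Lim \cite{KL} recently found an efficient way to do so, by proving a decomposition theorem for integer polynomials, and they deduced an entropy estimate for any number of directions. In this paper we improve both results.

We begin with the counting problem. Fix $k\ge2$ pairwise non-parallel primitive vectors $v_1,\dots,v_k\in\ZZ^2$ and positive integers $c_1,\dots,c_k$. Let $\Omega_n$ be the set of lattice points in $\sum_i[-c_in,c_in]v_i$, and let $\cL$ be the set of lines through points of $\Omega_n$ in the directions $v_i$. We have
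\[
|\cL|=2n\sum_{i,j}c_j|\det(v_i,v_j)|+k.
\]
Write $A$ for the $\cL\times\Omega_n$ incidence matrix. For $b\in A\{0,1\}^{\Omega_n}$, let $N(b)$ be the number of $\{0,1\}$-solutions of $Ax=b$, and let $p$ be the solution in $[0,1]^{\Omega_n}$ with the largest entropy
\[
H(p)=-\sum_v\big(p_v\log p_v+(1-p_v)\log(1-p_v)\big).
\]
Here and throughout, $\log$ is to base $2$. Theorem 1.1 of \cite{KL} says that $\log N(b)=H(p)+o(n^{1.51})$ if $p$ is bounded away from $0$ and $1$. Under the same hypothesis we find the next term.

\begin{thm}\label{thm:count}
Fix $c>0$. If $p\in[c,1-c]^{\Omega_n}$ then
\[
\log N(b)=H(p)-\tfrac12|\cL|\log n+O(n).
\]
\end{thm}

\subsection{Filling norms of sparse polynomials}

Our main result concerns the decomposition theorem itself. Fix $k\ge1$ and positive integers $m=(m_1,\dots,m_k)$, and put $P=\prod_i(1-x^{m_i})$. Following \cite{KL}, an \emph{$m$-basic} polynomial is a product
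\[
\pm x^a(1-x^{m_1a_1})\cdots(1-x^{m_ka_k})
\]
with non-negative integers $a,a_1,\dots,a_k$, and the \emph{size} $|F|$ of a polynomial is the $\ell^1$ norm of its coefficients.

The main result of \cite{KL}, Theorem 1.2 there, writes any multiple $F$ of $P$ with $\deg F\le n$ as a sum of $O(\max(|F|,n))$ $m$-basic polynomials of degree at most $n$. Their application to tilings \cite{KL2} needs a bound for sparse $F$, and for this they show that $O(n^{1-\delta})$ summands suffice when $|F|=O(n^{1-\varepsilon})$, for some $\delta>0$ depending on $\varepsilon$ and $m$ \cite[Corollary 4.2]{KL}. In the other direction, for $m=(1,1,1)$ they give a polynomial of size $6$ that needs $\Omega(\log n)$ summands \cite[Proposition 3.7]{KL}. This leaves open how large $|F|$ must be to guarantee that $O(|F|)$ summands suffice. We answer this question.

\begin{thm}\label{thm:main}
Fix $m$ and $\varepsilon>0$. There is $C>0$ such that every $F\in\ZZ[x]$ with $P\mid F$ and $\deg F\le n$ is a sum of at most $C\max(|F|,n^\varepsilon)$ $m$-basic polynomials of degree at most $n$. For every $m$ with $k\ge3$, this becomes false if $n^\varepsilon$ is replaced by any function that is $n^{o(1)}$.
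\end{thm}

In particular, one can take $\delta=\varepsilon$ in the sparse bound above, for any $0<\varepsilon<1$. Theorem \ref{thm:main} follows from estimates that cover all sizes. Let $f(s,n)$ be the least $t$ such that every multiple of $P$ with size at most $s$ and degree at most $n$ is a sum of at most $t$ $m$-basic polynomials of degree at most $n$.

\begin{thm}\label{thm:profile}
Fix $m$. If $k\le2$ then $f(s,n)=O(s)$. Suppose that $k\ge3$ and that $s$ and $n$ are sufficiently large in terms of $m$. Put
\[
L=\log n,\qquad \Lambda=L/\log(sL),\qquad \rho=\min(s,\log L).
\]
Then
\[
f(s,n)=\Omega(L+s+s\Lambda)\qquad\text{and}\qquad
f(s,n)=O\Big(\min\big\{L+s+s\Lambda^{k-2},\ sL\rho^{-2^{3-k}}\big\}\Big).
\]
\end{thm}

The two bounds agree up to a constant factor for all $s$ and $n$ when $k=3$. They also agree for every $k$ when $s$ is bounded, giving $\Theta(\log n)$, and when $s\ge n^\varepsilon$, giving $\Theta(s)$. In the remaining cases they differ by a factor $O(\log(s\log n))$, and we have not determined the exact order.

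\begin{prob}
Is $f(s,n)=O(L+s+s\Lambda)$ when $k\ge4$?
\end{prob}

\subsection{Motivation for the logarithm}

The proof in \cite{KL} constructs a real decomposition from a signed distribution on the cross polytope and then rounds it at random. The rounding error has order $\sqrt{|F|n}$, which is why $n$ appears in the bound. We work with integers throughout.

Modulo a bounded number of basic polynomials, a truncated logarithm of $x^a$ is an additive function of $a$, and $x^a$ is the truncated exponential of this logarithm. Products of $j<k$ such logarithms therefore behave like multilinear expressions in $j$ integers. After clearing denominators, our task becomes the following: given an identity such as $\sum_i\pm a_ib_i=0$, derive it using the distributive law as few times as possible.

An addition chain containing the $a_i$ gives such a derivation when it is read backwards. This is a form of the transposition principle for addition chains (see \cite{Oli}). The chains we use come from the methods of Straus \cite{Str}, Yao \cite{Yao} and Pippenger \cite{Pip}, and $L+s+s\Lambda$ is the order of Pippenger's bound for a chain containing $s$ given integers up to $n$. Our lower bound combines the determinant argument of \cite{KL} with a counting argument in the spirit of \cite{Erd,Pip}.

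\subsection{Organisation of the paper}

Section \ref{sec:multi} treats the multilinear problem. In Section \ref{sec:poly} we return to polynomials and prove Theorems \ref{thm:main} and \ref{thm:profile}. These two sections are self-contained. Section \ref{sec:count} can be read separately; it proves Theorem \ref{thm:count}, quoting one lemma from \cite{KL}. Implicit constants depend only on the fixed data.

\section{Multilinear identities}\label{sec:multi}

In this section $N\ge16$ is an integer and $L=\log N$. Implicit constants depend only on the number $j$ of factors.

\subsection{Symbols and moves}

A \emph{$j$-symbol} is an unordered list $[a_1,\dots,a_j]$ of non-negative integers. It is \emph{small} if all its entries are at most $N$. Its \emph{value} is $a_1\cdots a_j$, and we extend this linearly to formal integer combinations of symbols. A \emph{move} is a combination
\[
\pm\big([a+b,\bc]-[a,\bc]-[b,\bc]\big),
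\]
where $a$, $b$ and the entries of the list $\bc$ lie in $\{0,\dots,N\}$. We say that $t$ moves turn $X$ into $Y$ if $X-Y$ is a sum of at most $t$ moves. This preserves the value. It also remains true if we append the same small list $\bc$ to every symbol, and we denote the result of doing this to $X$ by $[X,\bc]$. Note that $\pm[0,\bc]$ is a move.

For $j\ge1$, a \emph{normal form} is a combination
\[
\sum_{i=0}^{j-1}[w_i,N^{(i)},1^{(j-1-i)}]+q[N^{(j)}],\qquad 0\le w_i<N,\quad q\in\ZZ,
\]
where $a^{(i)}$ stands for $i$ entries equal to $a$. Its value is $\sum_i w_iN^i+qN^j$, so there is exactly one normal form with each integer value. If this is the value of a signed sum of $s$ small symbols, then $|q|\le s$.

Let $g_j(s)$ be the least number of moves that suffices to turn any signed sum of at most $s$ small $j$-symbols into normal form. If the sum has value zero, then $g_j(s)+j$ moves turn it into $0$.

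We keep the entries small by carrying. Suppose $0\le w<N$ and $0\le w'\le N$, and write $w\pm w'=w''+\eta N$ with $0\le w''<N$ and $\eta\in\{0,\pm1\}$. Then two moves suffice for
\begin{equation}\label{eq:carry}
[w,\bc]\pm[w',\bc]\ \longrightarrow\ [w'',\bc]+\eta[N,\bc].
\end{equation}
Call a small symbol \emph{plain} if at most one of its entries lies outside $\{1,N\}$.

\begin{lem}\label{lem:plain}
A signed sum of $s\ge1$ plain $j$-symbols can be turned into normal form by $O(s)$ moves. In particular, $g_1(s)=O(s)$.
\end{lem}

\begin{proof}
For $i=0,\dots,j-1$ in turn, let $\bc=(N^{(i)},1^{(j-1-i)})$, create $[0,\bc]$, and use \eqref{eq:carry} to merge into it all the unprocessed symbols of the form $[w,\bc]$. For $i<j-1$ each carry is $\pm[1,N^{(i+1)},1^{(j-2-i)}]$ and is passed to the next round. The carries from the last round are $\pm[N^{(j)}]$. Each round handles at most $s$ symbols.
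\end{proof}

\subsection{Two factors}

Let $E\subseteq S\subseteq\{1,\dots,N\}$ be non-empty. We call $S$ a \emph{chain over $E$} if every element of $S\setminus E$ is the sum of two elements of $S$, not necessarily distinct.

\begin{lem}\label{lem:chain}
Let $S$ be a chain over $E$, and let $X$ be a signed sum of $s$ small symbols $[a,b]$ with $a\in S$. Then $O(s+|S|)$ moves turn $X$ into
\[
\sum_{e\in E}[e,w_e]+[N,w]+q[N,N]
\]
for some integers $q$ and $0\le w_e,w<N$.
\end{lem}

\begin{proof}
Create a symbol $[a,w_a]$ for each $a\in S$, initially with $w_a=0$, and merge the terms of $X$ into these by \eqref{eq:carry}. Then take the elements $a\in S\setminus E$ in decreasing order. Write $a=a'+a''$ with $a',a''\in S$, replace $[a,w_a]$ by $[a',w_a]+[a'',w_a]$, and merge these two terms into the symbols belonging to $a'$ and $a''$. We are left with $\sum_e[e,w_e]$ and $O(s+|S|)$ carries, each of the form $\pm[a,N]$. Merge the carries by \eqref{eq:carry} with $\bc=(N)$.
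\end{proof}

\begin{lem}\label{lem:two}
Let $B\ge2$ be a power of two and $D=1+\lfloor\log_BN\rfloor$. Then
\[
g_2(s)=O(L+sD+BD)\qquad\text{and}\qquad g_2(s)=O(L+sD+sB).
\]
Consequently $g_2(s)=O(L+s+sL/\log(sL))$ for $s\ge1$.
\end{lem}

\begin{proof}
Discard symbols with a zero entry and select one entry $a$ from each of the others. When $E=\{1\}$, Lemma \ref{lem:chain} produces a normal form, so we only need a short chain over $\{1\}$ containing the selected entries. Start with the powers of two up to $N$.

For the first bound, add all $dB^t\le N$ with $1\le d<B$, and the non-zero partial sums of the base $B$ expansion of each $a$.

For the second, given $a$, let $z_d$ be the sum of those $B^t$ whose digit in $a$ is at least $d$. The numbers $z_{B-1}\le\dots\le z_1$ are all reached by adding at most $D$ powers of $B$ one at a time. Then $a=z_1+\dots+z_{B-1}$ is reached by fewer than $B$ further additions. None of these intermediate numbers exceeds $a$.

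The last assertion follows by taking $B=\Theta(s)$ in the first bound if $s\ge L$, and $B=\Theta(\sqrt L)$ in the second otherwise.
\end{proof}

\subsection{Several factors}

To induct on $j$, we arrange that one entry of every symbol comes from a short list.

\begin{lem}\label{lem:induct}
Let $j\ge3$ and $\emptyset\ne E\subseteq\{1,\dots,N\}$. For $e\in E$, let $X_e$ be a signed sum of $s_e$ small $(j-1)$-symbols. Then $\sum_e[X_e,e]$ can be turned into normal form by
\[
\sum_eg_{j-1}(s_e)+O\Big(|E|L+\sum_es_e\Big)
\]
moves.
\end{lem}

\begin{proof}
First turn each $X_e$ into normal form. This gives at most $\sum_es_e$ plain terms $\pm[e,N^{(j-1)}]$ and, for each $0\le i\le j-2$, a sum of $|E|$ symbols $[e,w,N^{(i)},1^{(j-2-i)}]$. For each $i$, apply Lemma \ref{lem:two} to the entries $e,w$. This takes $g_2(|E|)=O(|E|L)$ moves and leaves $O(|E|)$ plain terms. Now apply Lemma \ref{lem:plain}.
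\end{proof}

\begin{prop}\label{prop:multi}
Let $j\ge2$ and $s\ge1$. Put $\rho=\min(s,\log L)$ and $\Lambda=L/\log(sL)$. Then
\[
g_j(s)=O\big(sL\rho^{-2^{2-j}}\big)\qquad\text{and}\qquad g_j(s)=O(L+s+s\Lambda^{j-1}).
\]
\end{prop}

\begin{proof}
For $j=2$ both bounds follow from Lemma \ref{lem:two}. Let $j\ge3$, and discard symbols with a zero entry.

We prove the first bound by induction on $j$. Put $\theta=2^{2-j}$, $K=\lceil\rho^\theta\rceil$ and $h=\lceil(L+1)/K\rceil$. Let $E$ be the set of powers of $2^h$ in $\{1,\dots,N\}$, so that $|E|\le K$. Any $1\le a\le N$ equals $\sum_{t<h}2^t\sigma_t$, where each $\sigma_t$ is a subset sum of $E$. Take the subset sums of $E$ that lie in $\{1,\dots,N\}$, together with the non-zero numbers met in evaluating this expression by Horner's rule. These form a chain over $E$ that contains $a$ and has size at most $2^K+2h$. This is $O(L/K)$, since $K\le1+\sqrt{\log L}$.

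Apply Lemma \ref{lem:chain} to two entries of each symbol, treating the symbols separately. As $\sum_{e\in E}e<2N$, comparing values shows that $|q|\le4$ each time. After $O(sL/K)$ moves we therefore have a sum as in Lemma \ref{lem:induct}, indexed by $E\cup\{N\}$, with every $s_e\le6s$. Hence
\[
g_j(s)=O\big(sL/K+KsL\rho^{-2\theta}+KL+Ks\big)=O(sL\rho^{-\theta}),
\]
where we used $\rho^{2\theta}\le\rho\le\min(s,L)$.

For the second bound, let $B$ and $D$ be as in Lemma \ref{lem:two}. We claim that
\begin{equation}\label{eq:digits}
g_j(s)=O\big(sD^{j-1}+(BL)^j\big)
\end{equation}
for all $j\ge2$, uniformly in $B$ and $s\ge0$. Lemma \ref{lem:two} gives the case $j=2$. For larger $j$, use $sD$ moves to expand one entry of each symbol in base $B$. Lemma \ref{lem:induct} then applies with $E=\{dB^t\le N:1\le d<B\}$ and $\sum_es_e\le sD$. Since $|E|=O(BL)$, the claim follows by induction.

If $L\le s^{1/(2j)}$, take $B=\Theta(s^{1/(2j)})$ in \eqref{eq:digits}. Then $(BL)^j=O(s)$ and $D=O(1+\Lambda)$, as required. Otherwise $\Lambda=\Omega(L/\log L)$, so $\Lambda^{j-1}=\Omega(L)$ and the second bound follows from the first.
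\end{proof}

\section{Decomposing polynomials}\label{sec:poly}

We now prove Theorems \ref{thm:main} and \ref{thm:profile}. The first subsection converts moves into basic polynomials, and the other two give the upper and lower bounds. Throughout, $M=\operatorname{lcm}(m_1,\dots,m_k)$ and $y=x^M$, so that $P\mid(y-1)^k$.

\subsection{The truncated logarithm}

Let $N\ge16$. Call a polynomial \emph{cheap} if it is a sum of $O(1)$ $m$-basic polynomials of degree $O(N)$. A product of $k$ factors $y^a-1$ with $0\le a\le N$ is cheap. So is the product of a cheap polynomial with an integer polynomial of size $O(1)$ and degree $O(N)$.

Put $Q=k!$ and
\[
\ell(z)=Q\sum_{i=1}^{k}\frac{(-1)^{i-1}}{i}(z-1)^i\in\ZZ[z].
\]
The formal power series identities for the logarithm and exponential give
\begin{align}
\ell(z_1z_2)-\ell(z_1)-\ell(z_2)&\in(z_1-1,z_2-1)^k,\label{eq:log}\\
z^{Q^2}-\sum_{j=0}^{k-1}\frac{Q^j}{j!}\ell(z)^j&\in(z-1)^k.\label{eq:exp}
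\end{align}
These hold over $\ZZ$, because the left sides are integer polynomials in the variables $z_1-1,z_2-1$ (respectively $z-1$) with no terms of total degree less than $k$.

To a symbol we associate the polynomial
\[
\ang{a_1,\dots,a_j}=\ell(y^{a_1})\cdots\ell(y^{a_j}),
\]
and we write $\ang X$ for the linear extension. We also allow the empty symbol, whose value and polynomial are both $1$. By \eqref{eq:log}, \emph{the polynomial of any move is cheap}. Put $\lambda=\ell(y)$. Then \eqref{eq:log} also gives $\ell(y^a)\equiv a\lambda$ modulo $(y-1)^k$. So if $X$ is a combination of $j$-symbols with value $w$, then
\begin{equation}\label{eq:value}
\ang X\equiv w\lambda^j\pmod P.
\end{equation}

\begin{lem}\label{lem:ideal}
Fix $0\le j<k$ and $G\in\ZZ[x]$ with $P\mid\lambda^jG$. There is a positive integer $\Delta$, independent of $N$, such that $\Delta G\ang{a_1,\dots,a_j}$ is cheap for every small $j$-symbol.
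\end{lem}

\begin{proof}
For $S\subseteq\{1,\dots,k\}$ with $|S|=k-j$, put $P_S=\prod_{i\in S}(1-x^{m_i})$. Let $\zeta$ be a root of $P$ with multiplicity $e$. As $\zeta^M=1$, it is a simple root of $\lambda$, so its multiplicity in $G$ is at least $\max(e-j,0)$. This is also its least multiplicity in any $P_S$. Hence the greatest common divisor of the $P_S$ divides $G$ in $\QQ[x]$, and so $\Delta G=\sum_SG_SP_S$ for some fixed $\Delta\ge1$ and $G_S\in\ZZ[x]$.

Up to sign, $P_S\prod_{i=1}^j(y^{a_i}-1)$ is $m$-basic. Since $z-1$ divides $\ell(z)$, each $G_SP_S\ang{a_1,\dots,a_j}$ is cheap.
\end{proof}

\begin{prop}\label{prop:transfer}
There is $C_0\ge1$, depending only on $m$, with the following property. If $P\mid F$, $\deg F\le N$ and $|F|\le s$, where $s\ge1$, then $F$ is a sum of
\[
O\Big(s+\sum_{j=1}^{k-1}g_j(C_0s)\Big)
\]
$m$-basic polynomials of degree at most $C_0N$.
\end{prop}

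\begin{proof}
Put $R=MQ^2$. Each monomial of $F$ has the form $x^r(y^a)^{Q^2}$ with $0\le r<R$ and $0\le a\le N$. By \eqref{eq:exp}, after subtracting $O(s)$ cheap polynomials from $F$ we are left with
\begin{equation}\label{eq:X}
\sum_{r=0}^{R-1}\sum_{j=0}^{k-1}x^r\ang{X_{rj}},
\end{equation}
where each $X_{rj}$ is a signed sum of $O(s)$ small $j$-symbols. Let $w_{rj}=O(sN^j)$ be the value of $X_{rj}$. We will make all these values zero by subtracting $O(s)$ further cheap polynomials.

By \eqref{eq:value}, the vector $w=(w_{rj})$ belongs to the fixed lattice
\[
\Gamma=\Big\{\gamma\in\ZZ^{Rk}: P\text{ divides }\sum_{r,i}\gamma_{ri}x^r\lambda^i\Big\}.
\]
Let $\Gamma_j$ consist of those $\gamma\in\Gamma$ with $\gamma_{ri}=0$ whenever $i<j$. The coordinates $(\gamma_{rj})_r$ embed $\Gamma_j/\Gamma_{j+1}$ in $\ZZ^R$, so we can fix a set $\cG_j\subseteq\Gamma_j$ that maps to a basis of this quotient. Write
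\[
w=\sum_j\sum_{\gamma\in\cG_j}u_\gamma\gamma,\qquad u_\gamma\in\ZZ.
\]
Solving for the coefficients in the order $j=0,1,\dots,k-1$ shows that $u_\gamma=O(sN^j)$ for $\gamma\in\cG_j$.

Consider $\gamma\in\cG_j$. Lemma \ref{lem:ideal} applies to $G=\sum_r\sum_{i\ge j}\gamma_{ri}x^r\lambda^{i-j}$ and gives an integer $\Delta$. Write $u_\gamma=\Delta u'+u''$ with $0\le u''<\Delta$. Let $Y$ be a signed sum of $O(s)$ small $j$-symbols with value $u'$: we can take a normal form, or a multiple of the empty symbol if $j=0$. Then
\begin{equation}\label{eq:correct}
\Delta G\ang Y+u''\lambda^jG=\sum_r\sum_{i\ge j}\gamma_{ri}x^r\big\langle\Delta[Y,1^{(i-j)}]+u''[1^{(i)}]\big\rangle.
\end{equation}
The first term on the left is a sum of $O(s)$ cheap polynomials. The second belongs to a fixed finite set of multiples of $P$, so it is cheap. Subtracting \eqref{eq:correct} from \eqref{eq:X} adds $O(s)$ signed small symbols to each $X_{ri}$ and reduces its value by $u_\gamma\gamma_{ri}$.

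Once this is done for every $\gamma$, each $X_{rj}$ has $O(s)$ terms and value zero. Thus $X_{r0}=0$, and for $j\ge1$ the combination $X_{rj}$ is a sum of at most $g_j(O(s))+j$ moves. The polynomial of each move is cheap, so we are done.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:profile}]
Suppose $P\mid F$, $\deg F\le n$ and $|F|\le s$. If $n$ is bounded then $|F/P|=O(s)$, and $F$ is a sum of $O(s)$ polynomials $\pm x^aP$ of degree at most $n$. So let $n$ be large and put $N=\lfloor n/C_0\rfloor$.

We first lower the degree to $N$, using the focusing step of \cite{KL}. Replace each monomial $x^u$ with $u>N$ by
\[
x^u-x^u(1-x^{-Mv})^k,\qquad v=\lfloor u/(kM)\rfloor.
\]
The subtracted polynomial is $m$-basic of degree $u$, and the remaining exponents lie between $0$ and $(1-\frac1{2k})u$. One round of replacements multiplies the size by at most $2^k$. After $O(1)$ rounds we have used $O(s)$ $m$-basic polynomials and are left with a multiple of $P$ of size $O(s)$ and degree at most $N$.

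Now apply Proposition \ref{prop:transfer}, whose summands have degree at most $C_0N\le n$. Lemma \ref{lem:plain} bounds $g_1$, which settles the case $k\le2$. For $k\ge3$, Proposition \ref{prop:multi} bounds $g_2,\dots,g_{k-1}$, and the bounds for $j=k-1$ dominate up to constant factors. As $\log N=\Theta(\log n)$, the result follows.
\end{proof}

\subsection{Lower bound}

As in \cite[Proposition 3.7]{KL}, we record how the monomials of a decomposition cancel and regard this as a linear system. The additional observation is that one system can account for only a few polynomials.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:profile}]
Let $t=f(s,n)$. Each $m$-basic polynomial has size at most $2^k$, so the example $\lfloor s/2^k\rfloor P$ gives $t=\Omega(s)$.

Let $1\le r\le s/2^k$. For $a,b\in\RR^r$ and $d\in\RR$, define a function of $x>0$ by
\[
F_{a,b,d}=(1-y)^{k-3}\Big(\sum_{i=1}^r(1-y^{a_i})(1-y^{b_i})-(1-y)(1-y^d)\Big).
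\]
Expanding all products gives $2^{k-1}(r+1)\le s$ signed terms. With $x=e^\tau$ and $\tau\to0$ we have
\begin{equation}\label{eq:taylor}
F_{a,b,d}=(-M\tau)^{k-1}(a\cdot b-d)+O(\tau^k).
\end{equation}
So if the parameters are positive integers with $d=a\cdot b$, then $F_{a,b,d}$ is a polynomial in $y$ divisible by $(1-y)^k$, and hence by $P$.

If its degree in $x$ is at most $n$, it is a sum of exactly $t$ $m$-basic polynomials, some of which may be zero. Expand this identity and move everything to one side. The resulting $W=O(t+r)$ signed monomials can be matched in cancelling pairs. We call this matching, together with the signs of the $t$ summands, a \emph{pattern}. There are at most $2^tW^W$ patterns.

A pattern imposes one affine equation for each matched pair, in the variables $a,b,d$ and the $(k+1)t$ exponent parameters of the summands. Let $V$ be the affine space of real $(a,b,d)$ for which these equations have a real solution. At any point of $V$ the decomposition remains valid with real exponents, and every summand is $O(\tau^k)$. By \eqref{eq:taylor},
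\begin{equation}\label{eq:quadric}
d=a\cdot b\quad\text{for all }(a,b,d)\in V.
\end{equation}

We first show that $t=\Omega(s\Lambda)$. If $s>\sqrt n$ then $\Lambda\le2$, so we may assume $s\le\sqrt n$. Take $r=\lfloor s/2^k\rfloor$ and $T=\lfloor n^{1/5}\rfloor$. All $T^{2r}$ choices of $a,b\in\{1,\dots,T\}^r$, with $d=a\cdot b$, give polynomials of degree at most $n$. By \eqref{eq:quadric}, the non-degenerate quadratic form $a\cdot b$ vanishes on the direction space of the projection of $V$ to $\RR^{2r}$. This projection therefore has dimension at most $r$, and so contains at most $T^r$ of our choices. It follows that $2^tW^W\ge T^r$. Since $r=O(t)$, we obtain $t\log t=\Omega(sL)$, and thus $t=\Omega(sL/\log(sL))$.

It remains to show that $t=\Omega(L)$. Take $r=1$ and $(a,b,d)=(T,T^2,T^3)$, with the same $T$. Write the equations of a pattern for this polynomial as $U\xi=U'(a,b,d,1)^{\mathsf T}$, where $\xi$ lists the exponent parameters. The integer matrices $U,U'$ have $O(t)$ rows, each with $\ell^1$ norm $O(1)$. By Cramer's rule and Hadamard's inequality, the left kernel of $U$ is spanned by integer vectors with entries of size $2^{O(t)}$. By \eqref{eq:quadric} we have $V\ne\RR^3$, so one of these vectors $z$ has $zU'\ne0$. Now $zU'(T,T^2,T^3,1)^{\mathsf T}=0$ exhibits $T$ as a root of a non-zero integer polynomial with coefficients of size $2^{O(t)}$. As $T$ divides the lowest non-zero coefficient, $T\le2^{O(t)}$, as required.
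\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case of bounded $n$ was treated above. Otherwise apply Theorem \ref{thm:profile} with $s=\lceil\max(|F|,n^\varepsilon)\rceil$, for which $\Lambda\le1/\varepsilon$ and $L=O(s)$. Conversely, if $k\ge3$ and $s=n^{o(1)}$ is at least a large constant, then $\Lambda\to\infty$, so $f(s,n)/s\to\infty$.
\end{proof}

\section{Sharp approximate counting}\label{sec:count}

Finally we prove Theorem \ref{thm:count}, assuming throughout that $n$ is large. In \cite{KL}, the vector $p$ is rounded independently, which leaves errors of order $\sqrt n$ in the line sums, and the errors are then absorbed one direction at a time. We will instead find many arrays whose errors are bounded, so that absorption loses only a factor $2^{O(n)}$ in the count.

Since $p$ is an interior maximiser, the vector with entries $\log(p_v/(1-p_v))$ lies in the row space of $A$. Hence
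\begin{equation}\label{eq:cross}
-\sum_v\big(z_v\log p_v+(1-z_v)\log(1-p_v)\big)=H(p)\qquad\text{whenever }Az=b.
\end{equation}
In particular, as observed in \cite{BH10}, we have $N(b)=2^{H(p)}\PP(A\xi=b)$ when the $\xi_v$ are independent Bernoulli variables with means $p_v$.

\subsection{Gadgets and the upper bound}

We identify a finitely supported function $G$ on $\ZZ^2$ with the Laurent polynomial $\sum_uG(u)X^u$. Put
\[
\pi_i(u)=\det(u,v_i),\qquad m_{ij}=|\pi_i(v_j)|,\qquad d_i=\sum_jc_jm_{ij},\qquad I_i=\{-d_in,\dots,d_in\}.
\]
Fix a small $\varepsilon>0$. An \emph{$i$-gadget} is a product
\[
\pm X^u\prod_{j\in J}(1-X^{t_jv_j}),\qquad J\subseteq\{1,\dots,k\}\setminus\{i\},\quad t_j\in\ZZ,\quad|t_j|\le\varepsilon n,
\]
whose $2^{|J|}$ exponents are mapped by $\pi_i$ to distinct elements of $I_i$. We consider it only up to translation by multiples of $v_i$, and its \emph{copies} are those translates that are supported in $\Omega_n$. There are $n^{O(1)}$ gadgets.

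\begin{lem}\label{lem:copies}
Every gadget has $\Theta(n)$ copies, and their supports are pairwise disjoint.
\end{lem}

\begin{proof}
The supports are disjoint because the points of an $i$-gadget lie on different lines parallel to $v_i$. Clearly there are $O(n)$ copies. Choose signs so that $v_i'=\sum_{j\ne i}\pm c_jv_j$ has $\pi_i(v_i')=d_i$. Then $\Omega_n$ contains every lattice point $\alpha v_i+\beta v_i'$ with $|\alpha|,|\beta|\le n$. The points of the gadget have $|\beta|\le n$, and their values of $\alpha$ differ by $O(\varepsilon n)$. So for small $\varepsilon$ there are $\Omega(n)$ copies.
\end{proof}

Taking $J=\emptyset$ shows that $I_i$ indexes the lines of $\cL$ parallel to $v_i$, which gives the formula for $|\cL|$ in the introduction.

For each $i$, fix positive integers $t_j$ for $j\ne i$ so that the numbers $t_j\pi_i(v_j)$ have distinct subset sums. We call the $i$-gadgets $X^u\prod_{j\ne i}(1-X^{t_jv_j})$ \emph{local}. Altogether there are $r_0=|\cL|-O(1)$ local gadgets, and each point lies in $O(1)$ of their copies.

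All copies $G$ of the $\nu$th local gadget have the same vector of line sums $w_\nu=AG$. For a local $i$-gadget this vector vanishes outside direction $i$, and in direction $i$ different gadgets give different shifts of one non-zero sequence. So $w_1,\dots,w_{r_0}$ are linearly independent. Moreover,
\begin{equation}\label{eq:dual}
G\cdot A^{\mathsf T}\theta=w_\nu\cdot\theta\qquad\text{for all }\theta\in\RR^\cL.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:count}]
Write $\|\cdot\|$ for the distance to $\ZZ$. By \eqref{eq:dual}, each copy $G$ of the $\nu$th local gadget satisfies $\|w_\nu\cdot\theta\|^2\le2^k\sum_{v\in\operatorname{supp}G}\|(A^{\mathsf T}\theta)_v\|^2$. Summing over all copies gives
\[
\sum_v\|(A^{\mathsf T}\theta)_v\|^2=\Omega\Big(n\sum_\nu\|w_\nu\cdot\theta\|^2\Big).
\]
Also $|1-p_v+p_ve^{2\pi\mathrm i\tau}|\le\exp(-\Omega(\|\tau\|^2))$. By Fourier inversion, for some constant $\kappa>0$,
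\[
\PP(A\xi=b)\le\int_{(\RR/\ZZ)^\cL}\exp\Big(-\kappa n\sum_\nu\|w_\nu\cdot\theta\|^2\Big)\,d\theta.
\]
The $w_\nu$ are independent integer vectors, so $\theta\mapsto(w_\nu\cdot\theta)_\nu$ is a surjective homomorphism of tori and preserves Haar measure. The integral therefore factors and is at most $O(n^{-1/2})^{r_0}=2^{O(n)}n^{-|\cL|/2}$.
\end{proof}

\subsection{Many near-solutions}

We first set aside a region $R$ for absorption, in such a way that changes on $R$ can be compensated by small changes elsewhere.

\begin{lem}\label{lem:reserve}
There are a partition $\Omega_n=R\cup U$ and real vectors $K_u\in\ker A$, for $u\in R$, with the following properties.
\begin{enumerate}
\item Every gadget has $\Omega(n)$ copies supported in $R$ and $\Omega(n)$ copies supported in $U$.
\item The restriction of $K_u$ to $R$ is the indicator function of $u$.
\item For every $v\in U$ we have $\sum_{u\in R}K_u(v)^2=O(1/n)$.
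\end{enumerate}
\end{lem}

\begin{proof}
Choose the partition uniformly at random. Then (1) holds with high probability by Lemma \ref{lem:copies} and Chernoff's inequality.

Given $u\in\Omega_n$, write $u=\sum_i\tau_iv_i$ with $|\tau_i|\le c_in$, and choose signs $\sigma_i$ with $\sigma_i\tau_i\le0$. For $a\in\{1,\dots,n\}^k$, all terms of $X^u\prod_i(1-X^{\sigma_ia_iv_i})$ lie in $\Omega_n$, and this product belongs to $\ker A$. Call its $2^k-1$ terms other than the initial $X^u$ \emph{outer}. For a given point $v$, the number of $a$ with an outer term at $v$ is $O(n^{k-1})$ if $v$ is on a line of $\cL$ through $u$. Otherwise it is $O(n^{k-2})$, since the term must then involve two non-parallel directions.

The expected number of $a$ whose outer terms all lie in $U\setminus\{u\}$ is $\Omega(n^k)$. The squared effects of the individual points on this number sum to $O(n\cdot n^{2k-2}+n^2\cdot n^{2k-4})$. By McDiarmid's inequality, the number is $\Omega(n^k)$ with probability $1-e^{-\Omega(n)}$. Fix a partition for which (1) holds and this holds for all $u$.

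For $u\in R$, let $K_u$ be the average of the products over these $a$. Then (2) holds. For $v\in U$ we have $K_u(v)=O(1/n)$ for the $O(n)$ points $u$ on lines of $\cL$ through $v$, and $K_u(v)=O(1/n^2)$ for all other $u$. This gives (3).
\end{proof}

Fix such a partition, and write $A_U$ for the submatrix of $A$ with columns in $U$. The next lemma is the key step. We count vertices of a polytope by showing that each is unlikely to optimise a random linear function, an approach used with Gaussian functions in \cite{Bar13}. Here logistic coefficients, familiar from perturbation methods for sampling \cite{PY}, make the entropy appear exactly.

\begin{lem}\label{lem:round}
For any $q\in[c/2,1-c/2]^U$, there are at least $2^{H(q)-O(n)}n^{-|\cL|/2}$ vectors $y\in\{0,1\}^U$ with $\|A_U(y-q)\|_\infty\le k$.
\end{lem}

\begin{proof}
Let $r$ be the rank of $A_U$. Its column space contains $w_1,\dots,w_{r_0}$ by Lemma \ref{lem:reserve}(1), so $r=|\cL|-O(1)$. Let $\mathcal Q=\{z\in[0,1]^U:A_Uz=A_Uq\}$. A \emph{corner} is a pair $(B,z)$, where $B\subseteq U$ indexes a basis of the column space, $z\in\mathcal Q$, and $z_v\in\{0,1\}$ for all $v\notin B$.

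Let $(\zeta_v)_{v\in U}$ be independent with $\PP(\zeta_v\le\tau)=e^\tau/(1+e^\tau)$, and minimise $\zeta\cdot z$ over $\mathcal Q$. The simplex method provides an optimal corner $(B,z)$ with the following certificate. If $t$ is the unique vector in the row space of $A_U$ that agrees with $\zeta$ on $B$, then for every $v\notin B$ we have $\zeta_v\le t_v$ if $z_v=1$, and $\zeta_v\ge t_v$ if $z_v=0$.

Parametrise the row space by the coordinates $t_B\in\RR^B$. The probability that a given corner has such a certificate is
\begin{equation}\label{eq:corner}
\int\prod_{v\in B}\frac{e^{t_v}}{(1+e^{t_v})^2}\prod_{v\in U\setminus B}\frac{e^{z_vt_v}}{1+e^{t_v}}\,dt_B
\ \le\ \int\prod_{v\in U}\frac{e^{q_vt_v}}{1+e^{t_v}}\,dt_B.
\end{equation}
Here we used $e^{t_v}/(1+e^{t_v})\le\min(1,e^{t_v})\le e^{z_vt_v}$ for $v\in B$, and then $z\cdot t=q\cdot t$.

Put $\psi(\tau)=\min(\tau^2,|\tau|)$. The concave function $\tau\mapsto q_v\tau-\ln(1+e^\tau)$ is maximised at $t^*_v=\ln(q_v/(1-q_v))$, where it equals minus the entropy of $q_v$ in base $e$. Its second derivative is bounded away from zero within distance $1$ of $t_v^*$. So for some constant $\kappa>0$, the last integrand in \eqref{eq:corner} is at most
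\[
2^{-H(q)}\exp\Big(-\kappa\sum_{v\in U}\psi(t_v-t^*_v)\Big).
\]

Extend $w_1,\dots,w_{r_0}$ to a basis $w_1,\dots,w_r$ of the column space by adding $O(1)$ columns of $A_U$. Write $t=A_U^{\mathsf T}\theta$ with $\theta$ in the column space, and change variables to $\eta_\nu=w_\nu\cdot\theta$. The columns in $B$ span a parallelepiped of volume at most $k^{r/2}$, while the independent integer vectors $w_\nu$ span one of volume at least $1$. So $dt_B\le k^{r/2}d\eta$.

For $\nu\le r_0$ and each of the $\Omega(n)$ copies $G$ in $U$ of the $\nu$th local gadget, \eqref{eq:dual} gives
\[
\psi(\eta_\nu-G\cdot t^*)\le4^k\sum_{v\in\operatorname{supp}G}\psi(t_v-t^*_v).
\]
For $\nu>r_0$, the variable $\eta_\nu$ is itself a coordinate of $t$; write $\eta^*_\nu$ for the same coordinate of $t^*$. As each point lies in $O(1)$ copies,
\[
\sum_{v\in U}\psi(t_v-t_v^*)=\Omega\Big(\sum_{\nu\le r_0}\sum_G\psi(\eta_\nu-G\cdot t^*)+\sum_{\nu>r_0}\psi(\eta_\nu-\eta_\nu^*)\Big).
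\]
The resulting integral factors over $\nu$. By H\"older's inequality, each factor with $\nu\le r_0$ is at most $\int_\RR e^{-\Omega(n)\psi(\tau)}d\tau=O(n^{-1/2})$, and the other factors are $O(1)$. Thus \eqref{eq:corner} is at most $2^{-H(q)+O(n)}n^{-|\cL|/2}$. Since some corner always has a certificate, there are at least $2^{H(q)-O(n)}n^{|\cL|/2}$ corners.

The Beck--Fiala theorem \cite{BF} states that if a $\{0,1\}$-matrix has at most $k$ ones in each column, then any vector with entries in $[0,1]$ can be rounded to a $\{0,1\}$-vector while changing each coordinate of its image by at most $k$. Applying it to the coordinates in $B$, we obtain from each corner $(B,z)$ some $y\in\{0,1\}^U$ that agrees with $z$ outside $B$ and has $\|A_U(y-q)\|_\infty\le k$. The pair $(B,y)$ determines $z$, as the columns in $B$ are independent. So each $y$ arises from at most $\binom{|U|}{r}\le2^{O(n)}n^{|\cL|}$ corners, which proves the lemma.
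\end{proof}

We say that a copy $G$ of a gadget is \emph{available} in $y\in\{0,1\}^{\Omega_n}$ if $y+G\in\{0,1\}^{\Omega_n}$.

\begin{lem}\label{lem:near}
There is a constant $\delta>0$ for which the following holds. Let $\cY$ be the set of $y\in\{0,1\}^{\Omega_n}$ with $\|Ay-b\|_\infty\le k$ in which every gadget has at least $\delta n$ available copies. Then $|\cY|\ge2^{H(p)-O(n)}n^{-|\cL|/2}$.
\end{lem}

\begin{proof}
Let $\mu$ be the product measure on $\{0,1\}^R$ with means $p_u$, and sample $\xi$ from $\mu$. Put
\[
q=p+\sum_{u\in R}(\xi_u-p_u)K_u,
\]
so that $Aq=b$ and $q$ agrees with $\xi$ on $R$. Call $\xi$ \emph{good} if
\begin{enumerate}
\item $|q_v-p_v|\le c/2$ for every $v\in U$,
\item $\sum_{v\in U}(q_v-p_v)^2\le Cn$, and
\item every gadget has at least $\delta n$ copies $G$ in $R$ with $\xi+G\in\{0,1\}^R$.
\end{enumerate}
For a large constant $C$ and small $\delta$, this has probability at least $1/2$, by Lemma \ref{lem:reserve} and the inequalities of Hoeffding, Markov and Chernoff respectively.

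Suppose $\xi$ is good, and apply \eqref{eq:cross} with $z=q$. The points of $R$ contribute $-\log\mu(\xi)$. Those of $U$ contribute $H(q|_U)$ plus a relative entropy, which is $O(\sum_{v\in U}(q_v-p_v)^2)=O(n)$. Hence $2^{H(q|_U)}\ge\mu(\xi)2^{H(p)-O(n)}$. Each vector supplied by Lemma \ref{lem:round} for $q|_U$ extends $\xi$ to a member of $\cY$. Summing over good $\xi$ proves the lemma.
\end{proof}

\subsection{Absorption}

To correct the remaining errors we follow the procedure of \cite[Section 6]{KL}, keeping track of the number of ways to reverse it. We use the following result.

\begin{lem}[{\cite[Lemma 6.1]{KL}}]\label{lem:KL}
Fix a tuple $m$ of positive integers and $\varepsilon'>0$, and let $n'$ be large. Any $F\in\ZZ[x]$ of degree at most $n'$ that is divisible by $\prod_i(1-x^{m_i})$ is a sum of $O(|F|+n')$ $m$-basic polynomials of degree at most $n'$ with the following properties. In the expansion of each summand, the exponents are distinct and differ by at most $\varepsilon'n'$. Each exponent appears in $O(\|F\|_\infty)$ summands.
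\end{lem}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:count}]
By Lemma \ref{lem:near}, it suffices to show that $|\cY|\le2^{O(n)}N(b)$. We describe a random procedure that takes $y\in\cY$ to a solution of $Ax=b$ in $k$ stages, starting from $x=y$. After stage $i$, the sums in directions $v_1,\dots,v_i$ will be correct, and every line will contain at most $D_i$ changed points, for some constants $D_i$ with $D_0=0$.

At the start of stage $i$, let $h_i(z)$ be the Laurent polynomial whose coefficient of $z^a$, for $a\in I_i$, is the entry of $b-Ax$ on the line $\pi_i=a$. Then $\|h_i\|_\infty\le k+D_{i-1}$, so there are only $2^{O(n)}$ possibilities for $h_i$.

Fix a $\{0,1\}$-solution $x^*$ of $Ax^*=b$. For $j<i$, the line sums of $x^*-x$ in direction $v_j$ vanish, so $1-X^{v_j}$ divides $x^*-x$. These factors are pairwise non-associate primes in the Laurent polynomial ring, so their product divides $x^*-x$ (see \cite{HT}). Substituting $z^{\pi_i(u)}$ for $X^u$ shows that $\prod_{j<i}(1-z^{m_{ij}})$ divides $h_i$.

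If $i>1$, apply Lemma \ref{lem:KL} to $z^{d_in}h_i$, with $n'=2d_in$ and $\varepsilon'=\varepsilon/(2d_i)$, and shift back. If $i=1$, split $h_1$ into signed monomials. In either case, for some constant $C_i$ we obtain at most $C_in$ summands, with each exponent appearing in at most $C_i$ of them. We fix in advance one ordered list of summands for each possible $h_i$. A summand $\pm z^a\prod_{j<i}(1-z^{m_{ij}t_j})$ is the image of an $i$-gadget $\pm X^u\prod_{j<i}(1-X^{\pm t_jv_j})$, where $\pi_i(u)=a$ and $\pi_i(\pm v_j)=m_{ij}$. Adding one copy of each of these gadgets corrects direction $v_i$ and preserves the earlier directions.

We add the copies one at a time. Call a line not parallel to $v_i$ \emph{full} once at least $K$ of its points have been changed in this stage, where $K$ is a large constant. Choose each copy uniformly from those that are available in $y$, contain no changed point, and meet no full line. This keeps $x$ in $\{0,1\}^{\Omega_n}$.

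There are at most $k2^kC_in/K$ full lines, and each meets at most $2^k$ copies of the current gadget. These copies are disjoint and lie on at most $2^k$ lines parallel to $v_i$, so at most $2^k(D_{i-1}+C_i)$ of them contain a changed point. For large $K$ there are therefore at least $\delta n/2$ choices at every step. The stage can be completed, and we may take $D_i=D_{i-1}+C_i+K+2^k$.

Finally we count runs of the procedure. The polynomials $h_1,\dots,h_k$ determine the list of gadgets used, and in particular its length $T=O(n)$. Given its starting point, a run with $T$ steps has probability at most $(\delta n/2)^{-T}$. On the other hand, a run and its starting point are determined by the output, the polynomials $h_i$, and one of $O(n)$ copies for each of the $T$ gadgets. Summing the probabilities of all runs from all starting points gives
\[
|\cY|\le N(b)\sum_{h_1,\dots,h_k}\Big(\frac{O(n)}{\delta n/2}\Big)^{T}\le2^{O(n)}N(b).\qedhere
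\]
\end{proof}

\end{document}
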